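\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4}

\theoremstyle{plain}
\newtheorem{Theo}{Theorem}[section]
\newtheorem{Prop}[Theo]{Proposition}
\newtheorem{Lem}[Theo]{Lemma}
\newtheorem{Conj}[Theo]{Conjecture}
\theoremstyle{definition}
\newtheorem{Defs}[Theo]{Definitions}
\theoremstyle{remark}
\newtheorem{Rema}[Theo]{Remark}

\def\RR{{\mathbb R}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\PP{{\mathbb P}}
\def\OO{{\mathcal O}}
\def\TT{{\mathcal T}}
\def\fa{{\mathfrak a}}
\def\fc{{\mathfrak c}}
\def\fq{{\mathfrak q}}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\hol}{hol}
\DeclareMathOperator{\Nm}{Nm}

\title{A positive proportion of the separatrices through the central points of the double heptagon are not saddle connections.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

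\begin{abstract}
We count the separatrices through a point of the double regular $n$-gon, $n$ odd, and bound the proportion of them which extend to saddle connections. At the central points this proportion is at most $n/(2^{\varphi(n)/2}+1)$. Thus at least $2/9$ of the separatrices fail to extend on the double heptagon, and nearly all of them fail when $n$ is large. For a set of odd $n$ of density one, a positive proportion fail at every non-periodic point. The proofs rest on a count of separatrices in congruence classes, uniform in the modulus, and on a sieve for their holonomy vectors. Both are valid on any Veech surface.
\end{abstract}

\section{Introduction and statement of the results.}

Gluing euclidean polygons along parallel sides by translations produces a translation surface, and billiard trajectories in a rational polygon unfold to straight lines on such a surface. On a Veech surface, a straight line leaving a singularity (a separatrix) either ends at a singularity or equidistributes \cite{Ve89}. A nonsingular point is a \emph{connection point} if the first alternative holds for all the separatrices through it. P.~Hubert and T.~Schmidt \cite{HS04} used non-periodic connection points to construct infinitely generated Veech groups. These points are abundant when the trace field is quadratic, by work of C.~McMullen \cite{Mc03}.

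Let $X_n$ be the double regular $n$-gon, with $n\geq5$ odd. Its trace field is $K=\QQ(2\cos\frac\pi n)$, of degree $d=\varphi(n)/2$, with ring of integers $\OO=\ZZ[2\cos\frac\pi n]$. Answering a question of Hubert and Schmidt, J.~Boulanger \cite{Bo20} showed that the centers of the two polygons are not connection points for $n=7$ and $n=9$. In \cite{Bo25} he extended this to all odd $n\geq7$ and, for $n\neq9$, to all points whose coordinates have odd denominator. He also conjectured there that $X_n$ has no non-periodic connection point for $n\geq 9$. The second paper uses an obstruction modulo two to the periodicity of a direction. This obstruction, and another one coming from the class group, go back to work on Hecke groups, see \cite{BR73,Wo77,HMTY,AS09}.

These results show that some separatrices do not extend. In this paper we ask how many. Among the separatrices which reach a nonsingular point $P$ within length $R$, consider the proportion which extend to a saddle connection, and let $\sigma(P)$ be its upper limit as $R\to\infty$. A connection point has $\sigma(P)=1$.

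\begin{Theo}\label{central}
If $P$ is a central point of $X_n$, then
\[
\sigma(P)\ \leq\ \frac{n}{\#\PP^1(\OO/2\OO)}\ \leq\ \frac{n}{2^{d}+1}.
\]
This bound is less than $1$ for $n=7$ and for all odd $n\geq11$, and it tends to $0$ as $n\to\infty$.
\end{Theo}

So at least $2/9$ of the separatrices through a central point equidistribute when $n=7$, at least $2/3$ when $n=11$, and at least $4/5$ when $n=13$. On a regular heptagonal billiard table, at least $2/9$ of the shots from the center which hit a vertex never hit one when played in the opposite direction.

For most $n$ we can treat all non-periodic points. This includes those at which the direction of every separatrix passes the test modulo two. Ray class groups are taken with no condition at the real places.

\begin{Theo}\label{all}
Assume that the ray class group of $K$ modulo $2\OO$ is nontrivial. Then $\sigma(P)<1$ for every non-periodic point $P$ of $X_n$. The assumption holds for a set of odd $n$ of relative density one, which contains all odd multiples of $37$.
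\end{Theo}

\begin{Theo}\label{general}
Let $X$ be a Veech surface such that the class number of the trace field exceeds the number of cusps of the Veech group. Then $\sigma(P)<1$ for every non-periodic point $P$ of $X$.
\end{Theo}

The starting point is the following count, in which $M$ is the group of periods of $X$ and $d$ is the degree of its trace field. Rational points are defined in Section~\ref{Back}.

\begin{Theo}\label{count}
Let $X$ be a Veech surface, $z$ a singularity of angle $2\pi k$, and $P$ a rational non-periodic point. There is $\kappa>0$ with the following property. For every $m\geq1$ and $R\geq 1$, the number of segments from $z$ to $P$ of length at most $R$, with holonomy in any prescribed one of the $m^{2d}$ possible classes modulo $mM$, is
\[
\frac{k\pi R^2}{m^{2d}\area(X)}+O(R^{2-\kappa}).
\]
The implied constant does not depend on $m$ or on the class.
\end{Theo}

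Theorem~\ref{central} only needs the asymptotics for each fixed $m$. Theorems~\ref{all} and~\ref{general} need control of all primes at once. We obtain it in Theorem~\ref{sieve}, which gives the exact distribution of the greatest common divisor of the coordinates of the holonomy.

Quadratic asymptotics without error term, for Veech surfaces with marked points, are due to A.~Eskin, J.~Marklof and D.~Witte Morris \cite{EMM}. For error terms on unmarked Veech surfaces see \cite{BNRW}. For almost every translation surface see \cite{NRW}, and \cite{MR} for congruence conditions. Our proof borrows the three-step pattern (initial separation, spreading, spectral gap) of effective equidistribution theorems such as \cite{LMW}. The cases which we leave open are discussed in Section~\ref{Last}.

\section{Background}\label{Back}

Let $X$ be a Veech surface of genus at least two, so that its Veech group $SL(X)$ is a lattice in $G=SL_2(\RR)$. Let $K$ be its trace field, $d=[K:\QQ]$, and $\OO$ the ring of integers of $K$.

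\begin{Defs}
(i) A \emph{segment} is an oriented straight path of positive length with no singularity in its interior. It is a \emph{saddle connection} if both ends are singular.\newline
(ii) The \emph{holonomy} of a path is its displacement vector in $\RR^2$.\newline
(iii) A nonsingular point is \emph{periodic} if its orbit under the affine group is finite, and \emph{non-periodic} otherwise.
\end{Defs}

The separatrices through a nonsingular point $P$ correspond to the segments from a singularity to $P$. Such a segment is determined by its holonomy.

We fix a singularity $z$, of angle $2\pi k$, and a torsion-free finite index subgroup $\Gamma$ of the orientation-preserving affine group which fixes $z$. The derivative identifies $\Gamma$ with a lattice in $G$. We use the operator norm on $G$. The ball $\{\|g\|\leq L\}$ has volume $O(L^2)$ and contains $O(L^2)$ elements of $\Gamma$. The constants in $\ll$ and $\asymp$ may depend on $X$, $\Gamma$ and $P$, but never on the modulus $m$.

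\paragraph{Periods}
Let $M$ be the group of holonomies of closed paths. By \cite[Appendix]{KS00}, $V=\QQ M$ is a $K$-vector space of dimension two which contains the holonomies of all saddle connections. So $M$ has rank $2d$. The holonomies of the paths from $z$ to a point $P$ form a coset $v_P+M$, and $P$ is \emph{rational} if $v_P\in V$. The \emph{content} $\fc(v)$ of a nonzero $v\in V$ is the smallest fractional ideal $\fc$ such that $v\in\fc M$. We have $\fc(tv)=t\,\fc(v)$ for $t\in K^*$, and $\fc(\gamma v)=\fc(v)$ for $\gamma\in SL(X)$.

Let $X_m$ be the set of pairs $(Q,\xi)$ with $Q\in X$ and $\xi\in(v_Q+M)/mM$. It is an unramified cover of $X$ of degree $m^{2d}$, and we give it the lifted, unnormalized area measure. The group $\Gamma$ acts on it by $\gamma(Q,\xi)=(\gamma Q,\gamma\xi)$ and fixes $z_0=(z,0)$.

\paragraph{Cusps}
The directions of saddle connections are the parabolic directions, and $X$ decomposes into cylinders in each of them \cite{Ve89}. Let $\ell(g)$ be the length of the shortest saddle connection of $gX$, a bounded function of $g$. We use three standard consequences of Veech's theory and of the decomposition of $G/\Gamma$ into a compact part and finitely many cusps.
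\begin{itemize}
\item[(V1)] For all $r>0$, $X$ has $\ll r^2$ saddle connections of length at most $r$.
\item[(V2)] Every $g\in G$ can be written $h\gamma$ with $\gamma\in\Gamma$ and $\|h\|\ll1/\ell(g)$. The function $1/\ell$ is integrable on $G/\Gamma$.
\item[(V3)] If $\ell(g)$ is small enough, $gX$ is a union of boundedly many parallel cylinders, of circumferences $\asymp\ell(g)$ and heights $\asymp1/\ell(g)$.
\end{itemize}

\paragraph{Induced representations}
A unitary representation $\pi$ of $\Gamma$ induces a representation of $G$. It acts by left translation on the functions $F$ on $G$ which satisfy $F(g\gamma^{-1})=\pi(\gamma)F(g)$ and are square-integrable over $G/\Gamma$.

\begin{Theo}\label{decay}
If $\pi$ has no almost invariant vectors, then neither has the induced representation {\rm(\cite[Chapter III, 1.11]{Ma91}, \cite{BC10})}. Hence {\rm(\cite{CHH}, \cite[Chapter V]{HT})} there is $\alpha\in(0,1)$ such that
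\[
|\langle gF,F'\rangle|\ll\|g\|^{-\alpha}\|F\|\,\|F'\|
\]
for all $g\in G$ and all $SO(2)$-eigenvectors $F,F'$ of the induced representation.
\end{Theo}

\paragraph{The double $n$-gon}
Put $\zeta=e^{i\pi/n}$. We build $X_n$ from a regular polygon whose sides are the $n$-th roots of unity, and from its opposite. There is a single singularity, so $M=\ZZ[\zeta]=\OO\oplus\OO\zeta$. The Veech group has one cusp and is generated by $v\mapsto\zeta v$ and $v\mapsto v+2\cot(\frac\pi n)\operatorname{Im}v$ \cite{Ve89}. The periodic points are the midpoints of the sides \cite{ASZ}, so the central points are non-periodic. The classical obstruction modulo two takes the following form.

\begin{Lem}\label{modtwo}
On $X_n$, every nonzero $v\in V$ parallel to a saddle connection can be written $tw$, with $t\in K^*$, $\fc(w)=\OO$ and $w\equiv\zeta^j \pmod{2M}$ for some $0\leq j<n$.
\end{Lem}

\begin{proof}
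We can take $w$ in the $SL(X_n)$-orbit of $1$. The second generator fixes $1$ and sends $\zeta$ to $2\zeta+\zeta^{-1}$, so it acts on $M/2M$ as complex conjugation. Both generators therefore permute the powers of $\zeta$ modulo $2M$. Finally $\zeta^n=-1\equiv1$.
\end{proof}

\section{Two spectral gaps}\label{Gaps}

In Sections~\ref{Gaps} to~\ref{Sieve}, $P$ is a rational non-periodic point of the Veech surface $X$. We first study the action of $\Gamma$ on the orbit of $P$ and on the covers $X_m$.

\begin{Lem}\label{nomeasure}
Let $W$ be $\RR^2$, or $V\otimes_\QQ\RR$, or the dual of the latter. Then $\PP(W)$ carries no nonzero finite $\Gamma$-invariant measure.
\end{Lem}

\begin{proof}
Take nontrivial unipotent elements $T_1,T_2\in\Gamma$ with different fixed directions. On $W$ we have $(T_i-1)^2=0$, and the two kernels $W_i=\ker(T_i-1)$ are complementary. Every $T_i$-orbit in $\PP(W)$ converges to a point of $\PP(W_i)$. By Poincar\'e recurrence, an invariant measure is carried by $\PP(W_1)\cap\PP(W_2)=\emptyset$.
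\end{proof}

Fix a norm $\|\cdot\|_*$ on $V\otimes_\QQ\RR$ and an integer $q\geq 1$ with $qv_P\in M$. In a fixed $K$-basis of $V$, all Galois conjugates of the coordinates of $v$ are $\ll\|v\|_*$.

\begin{Lem}\label{height}
Let $\gamma,\gamma'\in\Gamma$ have norm at most $L$.\newline
(i) A path of length at most $L$ from $z$ to $\gamma P$ has holonomy $v\in q^{-1}M$ with $\|v\|_*\ll L$.\newline
(ii) A segment from $\gamma P$ to $\gamma'P$ has length $\gg L^{1-d}$.
\end{Lem}

\begin{proof}
The homology class of a closed path has size bounded by a constant times its length, and so does its holonomy for $\|\cdot\|_*$. Applying this to the images of a homology basis gives $\|\gamma v_P\|_*\ll\|\gamma\|$. Now $v-\gamma v_P$ is the holonomy of a closed path of length $\ll L$, which proves (i).

By (i), a segment as in (ii) of length at most $1$ has holonomy $v\in q^{-1}M\setminus\{0\}$ with $\|v\|_*\ll L$. A nonzero coordinate of $v$ has field norm $\gg1$ in absolute value, and its other $d-1$ conjugates are $\ll L$.
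\end{proof}

\begin{Prop}\label{atoms}
There is $\kappa_0\in(0,1)$ such that, for all $Q\in\Gamma P$ and $L\geq1$,
\[
\#\{\gamma\in\Gamma:\ \|\gamma\|\leq L,\ \gamma P=Q\}\ll L^{2-\kappa_0}.
\]
\end{Prop}

\begin{proof}
For $Q\in\Gamma P$, let $p(Q)$ be the holonomy of a shortest path from $z$ to $Q$. The map $p$ is finite-to-one, with values in the lattice $q^{-1}M$ of $V\otimes_\QQ\RR$. For fixed $\gamma$, the vector $p(\gamma Q)-\gamma p(Q)$ is the holonomy of a closed path of bounded length, so it takes finitely many values.

Suppose that $f_j$ are almost invariant unit vectors in $\ell^2(\Gamma P)$. Since the orbit is infinite, the probability measures $|f_j|^2$ leave every finite set. Any limit of their images under $Q\mapsto[p(Q)]$ is then $\Gamma$-invariant, contradicting Lemma~\ref{nomeasure}. So Theorem~\ref{decay} applies to $\ell^2(\Gamma P)$, with an exponent $\kappa_0$.

Let $B=\{\|g\|\leq2\}$ and $F_Q(g,Q')=\#\{\gamma:\gamma Q'=Q,\ g\gamma^{-1}\in B\}$. This function is bounded uniformly in $Q$ and has integral $\operatorname{vol}(B)$. It is thus an $SO(2)$-invariant vector of norm $\ll1$ in the induced representation. Unfolding gives $\langle h^{-1}F_Q,F_P\rangle=\int_BF_Q(hg,P)\,dg$. Integrate this over $\|h\|\leq4L$. The result is $\ll L^{2-\kappa_0}$, and each $\gamma$ in the statement contributes $\operatorname{vol}(B)^2$ to it.
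\end{proof}

Write $L^2_0$ for the functions of mean zero. For a single surface, the next statement follows from \cite{AG13}, see \cite{JS26}. We need it uniformly in $m$. The proof uses the defect measures of Tartar and G\'erard \cite{Ta90,Ge91}, and ends with the usual argument for relative property (T), as in \cite{Bu91}.

\begin{Prop}\label{gap}
The representation of $\Gamma$ on $\bigoplus_{m\geq1}L^2_0(X_m)$ has no almost invariant vectors.
\end{Prop}

\begin{proof}
Otherwise there are unit vectors $f_j\in L^2_0(X_{m_j})$ with $\|f_j\circ\gamma-f_j\|\to0$ for each $\gamma\in\Gamma$.

\emph{Step 1: no mass escapes to the singularities or to high frequencies.} In this step $\lim_j$ is taken along an arbitrary free ultrafilter, and $a\geq0$ is a continuous function on $\PP(\RR^2)$. Let $U_r$ be the $r$-neighbourhood of the singularities, and $\theta(Q)$ the direction of $Q$ seen from the nearest one. The formula
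\[
A(a)=\lim_{r\to0}\lim_j\int_{U_r}a(\theta(Q))\,|f_j(Q)|^2\,dQ
\]
defines a finite measure. It is $\Gamma$-invariant because $\Gamma$ acts linearly near the singularities. By Lemma~\ref{nomeasure}, $A=0$.

Call \emph{bump} a smooth real function $\chi$ on $X$ supported in a convex translation chart. Numbering the sheets over the chart, we view $\chi f_j$ as a function from $\RR^2$ to a Hilbert space. Using the unitary Fourier transform, put
\[
B(\chi,a)=\lim_{L\to\infty}\lim_j\int_{|y|>L}a(y^\perp)\,\|\widehat{\chi f_j}(y)\|^2\,dy .
\]
The outer limit exists by monotonicity. For the same reason it is unchanged if the cutoff is smoothed, or if the disc is replaced by an ellipse of fixed shape. If finitely many smooth real functions satisfy $\sum\psi_i^2=1$ on the support of $\chi$, we claim that
\begin{equation}\label{local}
B(\chi,a)=\sum_iB(\chi\psi_i,a).
\end{equation}
We may assume that $a$ is smooth and that the $\psi_i$ have compact support in the chart. Let $D_L$ be the Fourier multiplier whose symbol is $a(y^\perp)$ times a smooth cutoff at scale $L$. This symbol is $O(1/L)$-Lipschitz. Hence $[D_L,\psi_i]$ has operator norm $O(L^{-1}\int|y||\widehat{\psi_i}(y)|\,dy)$, whatever the target Hilbert space. For $u=\chi f_j$ we get $\langle D_Lu,u\rangle=\sum_i\langle D_L\psi_iu,\psi_iu\rangle+O(1/L)$, which proves \eqref{local}. Taking $\psi_i$ with small supports, we also see that $B(\chi,a)$ does not depend on the chart.

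Choose a family of bumps which is locally finite on the nonsingular part of $X$ and satisfies $\sum\chi_i^2=1$ there. Put $B(a)=\sum_iB(\chi_i,a)\leq\max a$. By \eqref{local}, this does not depend on the family. An element of $\Gamma$ maps one such family to another, so a linear change of variables shows that the measure $B$ is $\Gamma$-invariant. Hence $B=0$.

As the ultrafilter was arbitrary, $A(1)$ and all $B(\chi_i,1)$ still vanish when $\lim_j$ is replaced by $\limsup_j$.

\emph{Step 2: the $f_j$ are almost invariant under translations.} For $v\in\RR^2$, let $\phi_v$ move each point along the segment of holonomy $v$. This map is defined almost everywhere and preserves area. Put $D(v)=\limsup_j\|f_j\circ\phi_v-f_j\|$. By Step 1, $f_j$ is a finite sum $\sum\chi_i\cdot\chi_if_j$ up to a small error, and each $\chi_if_j$ has little mass at high frequencies. So $D(v)\to0$ as $v\to0$.

On the other hand $D(\gamma v)=D(v)$, since $\gamma\phi_v\gamma^{-1}=\phi_{\gamma v}$. As $\Gamma$ is a lattice, $\Gamma v$ accumulates at $0$ unless $v$ has a parabolic direction. Thus $D=0$ almost everywhere, and by dominated convergence
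\begin{equation}\label{transl}
\int_{|v|\leq1}\|f_j\circ\phi_v-f_j\|^2\,dv\longrightarrow0 .
\end{equation}

\emph{Step 3: reduction to the group of periods.} A point $x$ of the universal cover $\widetilde X$ is a class of paths from $z$ to some $\bar x\in X$. Define $\tilde f_j(x)\in\ell^2(M/m_jM)$ by $\tilde f_j(x)(\omega)=f_j(\bar x,\hol(x)+\omega)$. Let $u_j$ be the mean of $\tilde f_j$ over a fixed bounded fundamental domain. It is orthogonal to the constants.

By \eqref{transl}, $\tilde f_j$ is asymptotically constant in $L^2$ on each small flat disc. Chaining overlapping discs, and using $A=0$ near the singularities, we get $\int_U\|\tilde f_j-u_j\|^2\to0$ for every bounded open $U\subset\widetilde X$. In particular $\|u_j\|^2\to1/\area(X)$. Comparing $U$ with its images under a deck transformation and under $\gamma\in\Gamma$ gives
\[
\|u_j(\cdot+\omega)-u_j\|\to0\quad(\omega\in M),\qquad\|u_j\circ\gamma-u_j\|\to0\quad(\gamma\in\Gamma).
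\]
Consider the measures $|\widehat{u_j}|^2$ on the torus $\operatorname{Hom}(M,\RR/\ZZ)$. They give no mass to $0$, they concentrate near $0$, and they are almost $\Gamma$-invariant in total variation. Lift a neighbourhood of $0$ to $\operatorname{Hom}(M,\RR)$ and project to the projective space. Any limit measure is nonzero and $\Gamma$-invariant, contradicting Lemma~\ref{nomeasure}.
\end{proof}

\section{Counting separatrices in congruence classes}

We begin with an upper bound, obtained by the averaging method of \cite{EM01}.

\begin{Lem}\label{upper}
The following hold uniformly in the points $Q,Q'$.\newline
(i) On $gX$ there are $\ll1/\ell(g)$ segments of length at most $2$ from $Q$ to $Q'$.\newline
(ii) Let $R\geq1$ and let $I$ be a union of arcs of directions, each of length at least $R^{-2}$. On $X$ there are $\ll R^2|I|^{1/2}$ segments of length at most $R$ from $Q$ to $Q'$ with direction in $I$.
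\end{Lem}

\begin{proof}
(i) Distinct segments from $Q$ to $Q'$ are not homotopic. With (V2), this settles the case where $\ell=\ell(g)$ is bounded below. Otherwise use (V3), with all heights greater than $2$. The closure of one cylinder contains $\ll1/\ell$ of our segments which do not cross its boundary.

Any other segment crosses exactly one boundary saddle connection $s$. Develop the two adjacent cylinders into strips on either side of a fixed copy of $s$. By symmetry, assume that $Q$ is at least as far as $Q'$ from the line containing $s$. There are $\ll1/\ell$ possible lifts of $Q$. The rays from one of them through $s$ reach the level of $Q'$ in an interval of length at most $2|s|\ll\ell$, which contains $\ll1$ lifts of $Q'$.

(ii) Let $g_\theta$ contract the direction $\theta$ by $R$ and expand the orthogonal direction by $R$. A segment to be counted has length at most $2$ on $g_\theta X$ for a set of $\theta\in I$ of measure at least $R^{-2}$. By (i), the count is $\ll R^2\int_I\ell(g_\theta)^{-1}d\theta$.

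The inequality $|g_\theta w|<\varepsilon$ forces $|w|<\varepsilon R$, and it confines $\theta$ to a set of measure $\ll\varepsilon/(R|w|)$. Summing over saddle connections with (V1), we find that $\{\theta:\ell(g_\theta)<\varepsilon\}$ has measure $\ll\varepsilon^2$. The integral is therefore $\ll|I|/\varepsilon+\varepsilon$ for every $\varepsilon>0$. Take $\varepsilon=|I|^{1/2}$.
\end{proof}

Let $\TT=\{(x,y):0\leq x<y\leq1\}$. For $g\in G$ and $Q\in X_m$, let $N(g,Q,R)$ be the number of segments from $z_0$ to $Q$ with holonomy in $Rg^{-1}\TT$. Then $N(g\gamma^{-1},\gamma Q,R)=N(g,Q,R)$ for $\gamma\in\Gamma$.

The segments leaving $z_0$ are parametrized, up to a null set, by a cone of angle $2\pi k$, and the endpoint map is a local isometry. So for any Borel set $U\subset\RR^2$,
\begin{equation}\label{siegel}
\int_{X_m}\#\{\text{segments from $z_0$ to $Q$ with holonomy in }U\}\,dQ=k\area(U).
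\end{equation}
Accordingly we put
\[
c_m=\frac{k}{2m^{2d}\area(X)},\qquad E(g,Q,R)=\big|R^{-2}N(g,Q,R)-c_m\big| .
\]
Lemma~\ref{upper} gives $E(g,Q,R)\ll\|g\|^2$ for $R\geq1$.

\paragraph{Cutting a triangle}
For integers $0\leq j<J$, define $a_j\in G$ by $a_j(x,y)=(\sqrt J(x-jy/J),\,y/\sqrt J)$. The triangles $J^{-1/2}a_j^{-1}\TT$ form a partition of $\TT$. Given $g$, write $a_jg=h_j\gamma_j$ as in (V2). Then
\begin{equation}\label{cut}
N(g,Q,R)=\sum_{j<J}N(a_jg,Q,R/\sqrt J)=\sum_{j<J}N(h_j,\gamma_jQ,R/\sqrt J).
\end{equation}
Given also $H\geq1$, we call $j$ \emph{good} if $\|h_j\|\leq H$, and \emph{bad} otherwise. We refer to this as the \emph{cut with parameters} $(g,J,H)$. Note that $\|\gamma_j\|\leq2H\|g\|\sqrt J$ for good $j$.

For $v\neq0$ and $\varepsilon>0$, put $L=3\varepsilon\|g\|\sqrt J$. We claim that
\begin{equation}\label{short}
\#\{j:|a_jgv|\leq\varepsilon\}\ll L/|v|,\quad\text{and this set is empty if }|v|>L.
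\end{equation}
Indeed, with $gv=(x,y)$, the condition implies $|y|\leq\varepsilon\sqrt J$ and $|x-jy/J|\leq\varepsilon/\sqrt J$. Hence $|gv|\leq2|y|+\varepsilon/\sqrt J\leq3\varepsilon\sqrt J$. If $|gv|\leq2\varepsilon/\sqrt J$, the trivial bound $J$ suffices. Otherwise $|y|\geq|gv|/4$, and $j$ lies in an interval of length $2\varepsilon\sqrt J/|y|$.

\begin{Lem}\label{bad}
If $J\leq R^2$, the bad indices contribute $\ll\|g\|^4R^2/H$ to \eqref{cut}, and
\[
E(g,Q,R)\leq\frac1J\sum_{j\text{ good}}E(h_j,\gamma_jQ,R/\sqrt J)+O(\|g\|^4/H).
\]
\end{Lem}

\begin{proof}
A bad index has $\ell(a_jg)\ll1/H$. By \eqref{short} and (V1), there are $\ll\|g\|^2J/H^2$ of them. Each corresponds to an arc of directions of length between $1/(2J\|g\|^2)$ and $\|g\|^2/J$. The segments counted have length at most $\sqrt2\|g\|R$, so Lemma~\ref{upper}(ii) gives the first claim. The second follows from it and \eqref{cut}.
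\end{proof}

We now bound $E$ in three stages: on average over $X_m$, on average over a well spread finite set, and at the lifts of $P$.

\begin{Lem}\label{meansquare}
There is $\kappa_1\in(0,\frac12)$ such that $\|E(g,\cdot,R)\|_{L^2(X_m)}\ll\|g\|^2R^{-\kappa_1}$ for all $g\in G$ and $R\geq1$.
\end{Lem}

\begin{proof}
Let $F(g,Q)=N(g,Q,1)-c_m$. By \eqref{siegel}, Lemma~\ref{upper}(i) and the integrability of $1/\ell$, this is a vector of norm $\ll1$ in the representation induced from $L^2_0(X_m)$. Apply the same bounds to the symmetric difference of $\TT$ and a rotated copy. This gives $\|r_\theta F-F\|^2\ll|\theta|$ for the rotation $r_\theta$.

Averaging over $0\leq\theta\leq2/L$, we see that the $SO(2)$-weights of absolute value greater than $L$ contribute $\ll1/L$ to $\|F\|^2$. Proposition~\ref{gap} and Theorem~\ref{decay} then give $|\langle gF,F\rangle|\ll L^{-1/2}+L\|g\|^{-\alpha}$ for all $L\geq1$. So $|\langle gF,F\rangle|\ll\|g\|^{-\beta}$ with $\beta=\alpha/3$. Since $a_ia_j^{-1}=\left(\begin{smallmatrix}1&j-i\\0&1\end{smallmatrix}\right)$, formula \eqref{cut} yields
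\begin{equation}\label{variance}
\int_{G/\Gamma}\|E(g,\cdot,\sqrt J)\|_2^2\,dg\ll J^{-2}\sum_{i,j<J}(1+|i-j|)^{-\beta}\ll J^{-\beta}.
\end{equation}

Now fix $g$ and $R$, and put $J=\lceil R^2\rceil$ and $\delta=R^{-\beta/2}$. For $\|h-1\|\leq\delta$, the difference $N(g,\cdot,R)-N(hg,\cdot,\sqrt J)$ has $L^1$ norm $\ll\delta R^2$ by \eqref{siegel}, and supremum $\ll\|g\|^2R^2$. Therefore
\[
\|E(g,\cdot,R)\|_2^2\ll\|g\|^2\delta+\|E(hg,\cdot,\sqrt J)\|_2^2 .
\]
These $h$ fill a volume $\asymp\delta^3$, on which the map $h\mapsto hg\Gamma$ has multiplicity $\ll\|g\|^4$. Averaging over $h$ and using \eqref{variance}, we obtain
\[
\|E(g,\cdot,R)\|_2^2\ll\|g\|^4(\delta+\delta^{-3}R^{-2\beta})\ll\|g\|^4R^{-\beta/2}.\qedhere
\]
\end{proof}

\paragraph{Cells}
Fix a triangulation of $X$ by saddle connections. For $0<b\leq1$, divide each triangle into $\lceil1/b\rceil^2$ congruent triangles, and assign each boundary point to one adjacent triangle. Lifting, we get a partition of $X_m$ into \emph{$b$-cells} of diameter $\ll b$ and area $\asymp b^2$. Two distinct nonsingular points of one cell are joined by a segment of length $\ll b$.

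Say that two points of $X_m$ are \emph{$r$-close} if their images in $X$ are equal or are joined by a segment of length less than $r$. In the next two lemmas, $\nu$ is a measure of mass at most $1$ supported on finitely many nonsingular points of $X_m$. We write $\nu^{(2)}(r)$ for the $\nu\otimes\nu$-measure of the set of $r$-close pairs.

\begin{Lem}\label{collide}
Consider the cut with parameters $(g,J,H)$, and let $b,r\in(0,1]$ satisfy $br\sqrt J\geq1$. Then, with $C$ ranging over the $b$-cells,
\[
\frac1J\sum_{j\text{ good}}\sum_C\nu(\gamma_j^{-1}C)^2\ll H^2\|g\|^2b^2+\nu^{(2)}(r).
\]
\end{Lem}

\begin{proof}
Take $Q,Q'$ which are not $r$-close. Suppose that $j$ is good and that $\gamma_jQ$ and $\gamma_jQ'$ lie in the same cell. Then the images of $Q$ and $Q'$ in $X$ are joined by a segment whose holonomy $v$ satisfies $|a_jgv|=|h_j\gamma_jv|\ll Hb$.

By \eqref{short}, the number of such $j$ is $\ll\sum L/|v|$. Here $L\asymp H\|g\|b\sqrt J\geq1/r$, and the sum runs over the segments between the two points with $r\leq|v|\leq L$. By Lemma~\ref{upper} this sum is $\ll L/r+L^2\ll L^2$. Divide by $J$ and integrate over $(Q,Q')$.
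\end{proof}

\begin{Lem}\label{spread}
Let $\rho\geq2$ and $R\geq\rho^{10}$. If $\nu^{(2)}(R^{-1/2})\leq\rho^{-8}$, then for all $g\in G$,
\[
\int E(g,Q,R)\,d\nu(Q)\ll\|g\|^4\rho^{-\kappa_1/6}.
\]
\end{Lem}

\begin{proof}
Cut with $J=\lceil R^2/\rho^2\rceil$ and $H=\rho^{\kappa_1/6}$. Put $b=\rho^{-4}$ and $\rho'=R/\sqrt J\asymp\rho$.

Let $j$ be good. The triangle $\rho'h_j^{-1}\TT$ has $k$ copies in the cone at $z_0$. Cut them along the rays which contain a saddle connection with holonomy in the triangle. By (V1), this gives $\ll(H\rho)^2$ triangles with sides $\ll H\rho$, whose interiors are isometrically immersed in $X_m$. The function $N(h_j,\cdot,\rho')$ is locally constant away from the images of their sides. So it is constant on all but $\ll(H\rho)^3/b$ cells. Using $E\ll H^2$ on the exceptional cells and Lemma~\ref{meansquare} on the others, we get
\[
\sum_C\sup_CE(h_j,\cdot,\rho')^2\ll b^{-2}H^4\rho^{-2\kappa_1}+H^7\rho^3b^{-1}\ll b^{-2}H^7\rho^{-2\kappa_1}.
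\]
The Cauchy--Schwarz inequality and Lemma~\ref{collide}, with $r=R^{-1/2}$, now give
\[
\frac1J\sum_{j\text{ good}}\int E(h_j,\gamma_jQ,\rho')\,d\nu(Q)\ll\|g\|H^5\rho^{-\kappa_1}=\|g\|/H .
\]
We conclude by Lemma~\ref{bad}.
\end{proof}

\begin{Lem}\label{orbit}
Let $\widetilde P\in X_m$ be a lift of $P$. Consider the cut with parameters $(g,J,H)$, where $\|g\|\leq H$, and put $\nu=\frac1J\sum_{j\text{ good}}\delta_{\gamma_j\widetilde P}$. Then, for some constant $c>0$,
\[
\nu^{(2)}\big(c\,(H^2\sqrt J)^{1-d}\big)\ll H^6J^{-\kappa_0/2}.
\]
\end{Lem}

\begin{proof}
We have $\|\gamma_j\|\leq2H^2\sqrt J$ for good $j$. By Lemma~\ref{height}(ii), the pairs in question have equal images in $X$. So it suffices to bound the atoms of the image of $\nu$ in $X$.

For the good $j$ with $\gamma_j$ equal to a given $\gamma$, the triangles $h_j^{-1}\TT=\gamma g^{-1}a_j^{-1}\TT$ are disjoint. They have area $\frac12$ and lie in the disc of radius $\sqrt2H$, so there are $\ll H^2$ such $j$. By Proposition~\ref{atoms}, each atom is $\ll H^2(H^2\sqrt J)^{2-\kappa_0}/J$.
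\end{proof}

\begin{proof}[Proof of Theorem~\ref{count}]
The segments from $z$ to $P$ with holonomy in the class $\xi$ lift to the segments from $z_0$ to $\widetilde P=(P,\xi)$. We first show that for some small $\eta>0$,
\begin{equation}\label{triangle}
E(g,\widetilde P,R)\ll\|g\|^4R^{-\eta}\qquad(g\in G,\ R\geq1).
\end{equation}
Put $H=R^\eta$, $J=\lceil R^{1/(10d)}\rceil$, $R'=R/\sqrt J$ and $\rho=J^{\kappa_0/32}$. Since $E\ll\|g\|^2$, we may assume that $R$ is large and that $\|g\|\leq H$. Let $\nu$ be the measure of Lemma~\ref{orbit}. If $\eta$ is small enough, that lemma gives $\nu^{(2)}(2R'^{-1/2})\leq\rho^{-8}$. So Lemma~\ref{spread} applies to $\nu$ at all radii between $R'/2$ and $2R'$.

Choose $\ll H^5$ elements $h$ of norm at most $H$ such that each good $j$ satisfies $\|hh_j^{-1}-1\|\leq1/H$ for one of them. There are $g_\pm\in G$ and $t_\pm>0$, all of the form $1+O(1/H)$, such that
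\[
t_-g_-^{-1}\TT\subset h'\TT\subset t_+g_+^{-1}\TT\quad\text{whenever }\|h'-1\|\leq1/H .
\]
Thus $N(h_j,Q,R')$ lies between the two numbers $N(g_\pm h,Q,t_\pm R')$, for one of the chosen $h$. Lemmas~\ref{bad} and~\ref{spread} give
\[
E(g,\widetilde P,R)\ll\frac{\|g\|^4}H+\sum_{h,\pm}\int E(g_\pm h,Q,t_\pm R')\,d\nu(Q)\ll\frac{\|g\|^4}H+H^9\rho^{-\kappa_1/6}.
\]
This proves \eqref{triangle} when $\eta$ is small enough.

Finally, enclose the disc of radius $R$ between two regular $D$-gons, whose areas differ by $O(R^2/D)$. Each consists of $D$ triangles $tRg^{-1}\TT$ with $t\asymp D^{-1/2}$ and $\|g\|\asymp D^{1/2}$. By \eqref{triangle}, the total error is $\ll R^2/D+D^2R^2(R/\sqrt D)^{-\eta}$. Taking $D\asymp R^{\eta/4}$ gives the theorem with $\kappa=\eta/4$.
\end{proof}

\section{The content of the holonomy}\label{Sieve}

The \emph{density} of a set of segments from $z$ to $P$ is the limit of its proportion among those of length at most $R$. Fix a $K$-basis of $V$, and an integer $m_0\geq 1$ such that $v_P\in M[1/m_0]=\OO[1/m_0]^2$ in this basis. For $v$ in this module, a prime $\fq\nmid m_0$ divides $\fc(v)$ exactly when it divides both coordinates of $v$.

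\begin{Theo}\label{sieve}
Let $m$ be a multiple of $m_0$, let $\xi\in(v_P+M)/mM$, and let $\fa\subset\OO$ be a nonzero ideal prime to $m$. Consider the segments from $z$ to $P$ with holonomy $v\in\xi$ such that the prime-to-$m$ part of $\fc(v)$ is $\fa$. They have density
\[
\frac1{m^{2d}\Nm(\fa)^2}\prod_{\fq\nmid m}\Big(1-\frac1{\Nm(\fq)^2}\Big)\ >\ 0 .
\]
\end{Theo}

As in Ekedahl's sieve for lattice points \cite{Ek91}, the difficulty lies in the large primes. We treat them with an auxiliary polynomial.

\begin{Lem}\label{large}
Fix $\delta>0$. Only $o(R^2)$ segments from $z$ to $P$ of length at most $R$ have a content divisible by a prime ideal lying above some $p>R^\delta$.
\end{Lem}

\begin{proof}
We work on $X_1=X$. Let $\mathcal S$ be the set of vectors with such a content. It depends on $R$ and is $\Gamma$-invariant. Let $N^*\leq N$ count only the segments with holonomy in $\mathcal S$, so that $N^*$ also satisfies \eqref{cut}. Eight rotated copies of $\TT$ cover the punctured unit disc, so we must bound $N^*(g,P,R)$ for rotations $g$.

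\emph{First cut.} Fix $H_1\geq1$ and cut with parameters $(g,J_1,H_1)$, where $J_1=\lceil R^{1/(10d)}\rceil$. The bad indices contribute $\ll R^2/H_1$. A good index counts segments of length at most $R_1=2H_1R/\sqrt{J_1}$. Let $\nu$ be the measure of Lemma~\ref{orbit}, which satisfies $\nu^{(2)}(R^{-1/2})\to0$. Since $H_1$ is arbitrary, it suffices to prove that, for fixed $H_1$ and every rotation $g'$,
\begin{equation}\label{goal}
\int N^*(g',Q,R_1)\,d\nu(Q)=o(R_1^2).
\end{equation}

\emph{Second cut.} Fix $H,\rho\geq2$ and cut with parameters $(g',J,H)$, where $J=\lceil R_1^2/\rho^2\rceil$. The bad indices contribute $\ll R_1^2/H$. Let $j$ be good, let $Q$ be in the support of $\nu$, and put $Q'=\gamma_jQ$. Let $\Omega$ be the set of holonomies of the segments from $z$ to $Q'$ of length at most $2H\rho$. The index $j$ contributes at most $\#(\Omega\cap\mathcal S)$, and $\#\Omega\ll H^2\rho^2$ by Lemma~\ref{upper}.

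The differences of elements of $\Omega$ lie in the finite set $\Pi$ of holonomies of closed paths of length at most $4H\rho$. For each subset $\Sigma\subset\Pi$, fix a nonzero polynomial $\Phi_\Sigma\in\OO[x,y]$ which vanishes on $\Sigma$ and has degree at most $\sqrt{2\#\Sigma}$. It exists by a dimension count. Let $Z\subset X$ be the set of endpoints of the paths from $z$, of length at most $2H\rho$, whose holonomy is a zero of some $\Phi_\Sigma$. This is a compact set of area zero, and it does not depend on $R$.

We claim that, for large $R$,
\begin{equation}\label{few}
Q'\notin Z\quad\Longrightarrow\quad\#(\Omega\cap\mathcal S)\ll H\rho/\delta .
\end{equation}
We may assume $\Omega\neq\emptyset$. Choose $v_1\in\Omega$ and let $\Phi=\Phi_{v_1-\Omega}$, of degree $D\ll H\rho$. Then $\Phi(v_1)\neq0$, because $Q'\notin Z$. If a prime $\fq\nmid m_0$ divides $\fc(v)$ for some $v\in\Omega$, then
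\[
\Phi(v_1)\equiv\Phi(v_1-v)=0\pmod{\fq} .
\]
Now $Q'=\gamma P$ with $\|\gamma\|=O(R)$, where the constant may depend on $H_1$, $H$ and $\rho$. By Lemma~\ref{height}(i), $\Phi(v_1)$ has bounded denominator and its conjugates are $O(R^D)$. So for large $R$, it is divisible by at most $(dD+1)/\delta$ prime ideals of norm greater than $R^\delta$. For large $R$, none of these divides the content of a nonzero element of $\Pi$. Each of them therefore divides the content of at most one element of $\Omega$, and \eqref{few} follows.

It remains to show that $Q'$ is rarely in $Z$. Fix $b\in(0,1]$, and let $Z_b$ be the union of the $b$-cells which meet $Z$. By the Cauchy--Schwarz inequality and Lemma~\ref{collide} with $r=R^{-1/2}$, we have for large $R$
\[
\frac1J\sum_{j\text{ good}}\nu(\gamma_j^{-1}Z)\ll H\area(Z_b)^{1/2}.
\]
Altogether,
\[
\limsup_{R\to\infty}\frac1{R_1^2}\int N^*(g',Q,R_1)\,d\nu(Q)\ll\frac1H+\frac H{\delta\rho}+H^3\area(Z_b)^{1/2}.
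\]
Letting $b\to0$, then $\rho\to\infty$, then $H\to\infty$ proves \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sieve}]
Let $Y>m\Nm(\fa)$. If we impose the condition on $\fc(v)$ only at the primes above some $p\leq Y$, we obtain a congruence condition. By Theorem~\ref{count} and the Chinese remainder theorem, its density is the stated expression, with the product restricted to these primes.

It remains to bound the number of segments whose content is divisible by a prime above some $p>Y$. For a given $p$, this concerns a proportion at most $d/p^2$ of the classes modulo $pM$. Put $\delta=\kappa/(2d+2)$. By Theorem~\ref{count}, the primes $Y<p\leq R^\delta$ account for
\[
\ll\sum_{Y<p\leq R^\delta}\big(R^2p^{-2}+p^{2d}R^{2-\kappa}\big)\ll R^2/Y+R^{2-\delta}
\]
segments. By Lemma~\ref{large}, the larger primes account for $o(R^2)$. Let $Y\to\infty$.
\end{proof}

\section{Connection points}\label{Connex}

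We can now prove the three results on $\sigma(P)$.

\begin{proof}[Proof of Theorem~\ref{central}]
For a central point we can take $v_P$ to be a root of unity divided by $1-\zeta^2$. So $nv_P\in M$. Put $\OO_2=\OO\otimes\ZZ_2$. As $n$ is odd, $v_P+M$ is contained in $M\otimes\ZZ_2=\OO_2^2$. By Theorem~\ref{count} for the moduli $2^i$, the holonomies of the segments from $z$ to $P$ equidistribute in $\OO_2^2$ for the Haar measure.

The vectors whose component at each prime above $2$ is nonzero form an open set of full measure. Such a vector has a direction in $\PP^1(\OO/2\OO)$, obtained by making it primitive and reducing. This map is locally constant. It is equivariant under $SL_2(\OO_2)$, which preserves the Haar measure and is transitive on $\PP^1(\OO/2\OO)$. Its fibers therefore have equal measures and null boundaries. Hence the directions of the separatrices through $P$ equidistribute in $\PP^1(\OO/2\OO)$. By Lemma~\ref{modtwo}, saddle connections use at most $n$ of these classes. This is the first inequality.

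As $2$ is unramified in $K$, we have $\#\PP^1(\OO/2\OO)=\prod_{\fq\mid2}(\Nm(\fq)+1)\geq2^d+1$. For odd $n$ we have $d\geq\sqrt n/2$. So the bound tends to $0$, and $2^d\geq n$ for $n\geq256$. For $n<256$, the inequality $2^d\geq n$ holds as soon as $d\geq8$. The remaining values are $n=5,7,9,11,13,15,21$, and it fails only for $5$ and $9$.
\end{proof}

\begin{Rema}
The same proof and the same bound apply to every nonsingular point with odd denominator, that is, to the whole family considered in \cite{Bo25}. These points are non-periodic, since the midpoints of the sides have denominator $2$.
\end{Rema}

\begin{Lem}\label{irrational}
On a Veech surface, a point $P$ which is not rational has $\sigma(P)=0$.
\end{Lem}

\begin{proof}
Suppose that $P$ lies on two non-parallel saddle connections, with holonomies $w,w'$. Let $tw$ and $t'w'$ be the holonomies of their initial parts ending at $P$. Then $tw-t'w'\in V=Kw\oplus Kw'$, so $t\in K$ and $P$ is rational. Hence at most two separatrices through $P$ extend.

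There are infinitely many separatrices through $P$. Indeed, for every $\gamma\in\Gamma$, some segment from a singularity to $P$ has holonomy $v$ with $|\gamma v|\leq\operatorname{diam}X$. Finitely many vectors cannot achieve this for all powers of a hyperbolic element whose contracted direction contains none of them.
\end{proof}

Now let $P$ be rational and non-periodic. Choose $v_1\neq0$ in $v_P+M$, let $m$ be a large power of $2m_0$, and put $\xi=v_1+mM$. We can ensure that
\begin{equation}\label{close}
v-v_1\in\fq\,\fc(v_1)\,\OO_\fq M\qquad\text{for all }v\in\xi\text{ and }\fq\mid m,
\end{equation}
where $\OO_\fq$ is the localization at $\fq$. For $v\in\xi$ we then have $\fc(v)=\fc_0\,\fa(v)$, with $\fc_0$ fixed and $\fa(v)$ an integral ideal prime to $m$. By Theorem~\ref{sieve}, each such ideal occurs as $\fa(v)$ with positive density. By Theorem~\ref{count}, the segments leaving $z$ form a positive proportion of all separatrices through $P$. So to prove $\sigma(P)<1$, it suffices to find one value of $\fa(v)$ which is impossible for $v\in\xi$ parallel to a saddle connection.

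\begin{proof}[Proof of Theorem~\ref{general}]
By Lemma~\ref{irrational} we may assume that $P$ is rational. The ideal class of $\fc(v)$ depends only on the $SL(X)$-orbit of the direction of $v$. Each cusp therefore accounts for one class. Choose $\fa$ prime to $m$ such that $\fc_0\fa$ lies in none of these classes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{all}]
Again we may assume that $P$ is rational. Let $v,v'\in\xi$ be parallel to saddle connections, and write $v=tw$ and $v'=t'w'$ as in Lemma~\ref{modtwo}. The number $\tau=t/t'$ generates $\fa(v)\fa(v')^{-1}$, so it is prime to $2$.

Divide $v-v'$ by $t'$ and use \eqref{close} at the primes above $2$. We get $\tau w\equiv w'\pmod2$, hence $\tau\equiv\zeta^j$ for some $j$. Since $\tau$ is real, also $\tau\equiv\zeta^{-j}$, and so $\tau^2\equiv1$. The ring $\OO/2\OO$ is a product of fields of characteristic two, so $\tau\equiv1\pmod2$. Thus $\fa(v)$ and $\fa(v')$ lie in the same ray class modulo $2\OO$. By assumption there is another ray class, and it contains an integral ideal prime to $m$. This proves $\sigma(P)<1$.

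We turn to the assumption itself. The ray class group maps onto the class group. By G.~Cornell and M.~Rosen \cite{CR84}, the class number of $K$ is even whenever $n$ has sufficiently many distinct prime factors. This holds for a set of odd $n$ of relative density one.

If $37\mid n$, then $K$ contains $F=\QQ(\sqrt{37})$. This field has class number one, the prime $2$ is inert in it, and its fundamental unit $6+\sqrt{37}$ is congruent to $1$ modulo $2$. Its ray class field modulo $2$ is therefore a totally real cyclic cubic extension $F'/F$, ramified at $2$. As $2$ is unramified in $K$, the extension $F'K/K$ is nontrivial, and its conductor divides $2\OO$.
\end{proof}

\section{Further directions}\label{Last}

The natural complete statement is the following quantitative form of the conjecture of \cite{Bo25}. We have not proved it.

\begin{Conj}
For every odd $n\geq9$ and every non-periodic point $P$ of $X_n$, we have $\sigma(P)<1$.
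\end{Conj}

Theorem~\ref{all} leaves open the values of $n$ for which the ray class group modulo $2$ is trivial. The double nonagon is one of them. There the bound of Theorem~\ref{central} equals $1$, so we do not obtain a positive proportion even at the central points, although they are not connection points by \cite{Bo20}.

On the double heptagon the ray class group is trivial as well, so Theorem~\ref{all} does not apply. At the central points, we have shown that exactly $7/9$ of the separatrices pass the test modulo two. K.~Winsor \cite{Wi26} found hyperbolic directions which pass this test, so the true value of $\sigma(P)$ may be smaller than $7/9$. We do not determine this value, and we give no positive lower bound for it.

\end{document}
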